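# A short proof of Masters' theorem on counting surface subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masters proved that if a closed hyperbolic 3-manifold contains a self-transverse totally geodesic surface, then the number of its surface subgroups of genus at most $g$, up to conjugacy and commensurability, lies between $e^{c_1g\log g}$ and $e^{c_2g\log g}$. We give a short proof. One packing estimate gives the upper bound and also controls conjugacy in the lower bound. One homomorphism to a wreath product controls commensurability.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$ be a closed hyperbolic 3-manifold. A *surface subgroup of genus $g$* is a subgroup of $\Gamma$ isomorphic to the fundamental group of the closed orientable surface of genus $g\ge2$. Two subgroups are *commensurable* if their intersection has finite index in both. They are *equivalent* if one is commensurable with a conjugate of the other. Among surface subgroups of genus at most $g$, let

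- $s_2(M,g)$ be the number of conjugacy classes,
- $s(M,g)$ be the number of conjugacy classes of maximal surface subgroups,
- $s_1(M,g)$ be the number of equivalence classes.

**Theorem** (Masters [9, Theorems 1.1 and 1.2]). *There is $c_2>0$ such that, for all large $g$,*
$$s_1(M,g)\le s(M,g)\le s_2(M,g)<e^{c_2g\log g}.$$
*If some totally geodesic immersion of a closed hyperbolic surface in $M$ has a curve of transverse self-intersection, then there is also $c_1>0$ such that, for all large $g$,*
$$s_1(M,g)>e^{c_1g\log g}.$$

### Previous work

Thurston [13, Corollary 8.8.6] proved that $s_2(M,g)$ is finite, and Soma [11] gave a doubly exponential bound. The best known bounds are those of Kahn and Marković [6]:
$$(\kappa_1g)^{2g}\le s_1(M,g)\le s_2(M,g)\le(\kappa_2g)^{2g}$$
for every $M$ and all large $g$. Han, Rao and Wan [5] adapted their method to quasi-Fuchsian subgroups of cusped manifolds.

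For the upper bound, both [9] and [6] build a cell decomposition of a pleated surface with short edges and bounded degrees, and then construct homotopies between nearby maps.

For the lower bound, both cut and reglue finite covers of surfaces. The main difficulty is to show that the resulting groups are inequivalent, and both do this by recognizing the bending lines in the geometry of a convex hull. Masters then distinguishes the covers using a quasi-isometric rigidity lemma for graphs. Kahn and Marković instead construct maximal surface subgroups and count them using the character-theoretic results of Müller and Puchta [10]. They also use their surface subgroup theorem, to remove the hypothesis on $M$.

### What is new

The proof below avoids all of these arguments except the cutting and regluing. It rests on two observations.

1. Modulo its own group, a surface of genus $g$ passes near only $O(g)$ points of a $\Gamma$-orbit (Lemma 1). This gives the upper bound with no cell decomposition or homotopy. It also shows that conjugation costs only a factor $O(g)$ in the lower bound (Lemma 6). Thus we never have to prove that two given groups are inequivalent.
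2. With conjugation set aside, a single homomorphism shows that *all* our covers give pairwise incommensurable groups (Lemma 5). No maximal or otherwise special covers are needed.

Section 5 adds an elementary count that gives the sharp lower bound $(\kappa g)^{2g}$ under Masters' hypothesis. We do not reprove the unconditional lower bound of [6].

The cut-and-paste construction is that of Masters, in the two-surface form used in [6]. Encoding a subgroup by a finite labelled graph goes back to Stallings [12]; see also [7]. The lemmas of Section 3 are standard in kind (compare the combination theorems of [1, 4]), and we prove them directly.

### Results used

Besides textbook geometry and topology, we use two classical results.

**(P) Pleated surfaces** ([13, §8.8], [3, §5.3]). If $H$ is a discrete surface group of genus $g$ in $\operatorname{Isom}(\mathbb H^3)$ without parabolics, then there are a closed hyperbolic surface $\Sigma$ of genus $g$ and a 1-Lipschitz homotopy equivalence $\Sigma\to H\backslash\mathbb H^3$.

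**(RF) Residual finiteness** (Malcev [8]). In a finitely generated linear group, any finite set of nontrivial elements is disjoint from some normal subgroup of finite index.

We use (P) only for the upper bound, where it is also the starting point of [9] and [6].

Since $M$ is closed, every nontrivial element of $\Gamma$ translates along an axis, and only finitely many conjugacy classes have translation length below a given bound.

## 2. The upper bound

A *realization* of a surface subgroup $H$ is an $H$-equivariant 1-Lipschitz map $\phi:\mathbb H^2\to\mathbb H^3$, where $H$ acts on $\mathbb H^2$ as the deck group of a closed hyperbolic surface. By (P), every surface subgroup has one. Fix $o\in\mathbb H^3$ and put
$$V_D(\phi)=\{\gamma\in\Gamma:\ d(\gamma o,\phi(\mathbb H^2))<D\}.$$
This set is a union of cosets $H\gamma$.

**Lemma 1.** *For each $D>0$ there is $K_D$ such that $|H\backslash V_D(\phi)|\le K_Dg$ for every surface subgroup $H$ of genus at most $g$ and every realization $\phi$ of $H$.*

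*Proof.* Choose $\varepsilon>0$ so that every nontrivial element of $\Gamma$ moves every point of $\mathbb H^3$ by more than $2\varepsilon$. Since $\phi$ is 1-Lipschitz, the same holds for $H$ acting on $\mathbb H^2$. So $\varepsilon$-discs in $H\backslash\mathbb H^2$ are embedded and have area at least $\pi\varepsilon^2$. The surface has area less than $4\pi g$. A maximal family of disjoint $\varepsilon$-discs therefore has at most $4g/\varepsilon^2$ members, and every point is within $2\varepsilon$ of one of their centres.

Choose a lift $x_i\in\mathbb H^2$ of each centre. Every coset in $V_D(\phi)$ has a representative $\gamma$ with $d(\gamma o,\phi(x_i))<D+2\varepsilon$ for some $i$. For each $i$, the number of such $\gamma$ is at most the constant $|\{\gamma\in\Gamma:d(o,\gamma o)<2D+4\varepsilon\}|$. ∎

**Proof of the upper bound.** Fix $D>\operatorname{diam}M$, and let $T$ be the finite set $\{t\in\Gamma:d(o,to)<2D\}$. Let $H$ have genus at most $g$, choose a realization $\phi$, and put $V=V_D(\phi)$. After conjugating $H$ and translating $\phi$, we may assume that $1\in V$, so that $H\subset V$.

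The open $D$-balls about the points $\gamma o$, for $\gamma\in V$, cover the connected set $\phi(\mathbb H^2)$, and each of them meets it. Hence any two elements of $V$ are joined by a chain in $V$ whose steps are right multiplications by elements of $T$.

Form a graph with vertex set $H\backslash V$, with an edge labelled $t\in T$ from $H\gamma$ to $H\gamma t$ whenever both are vertices. The product of the labels along a closed directed path at the vertex $H$ lies in $H$. Every $h\in H$ arises in this way, from a chain joining $1$ to $h$. So the rooted labelled graph determines $H$.

By Lemma 1 the graph has at most $m=\lfloor K_Dg\rfloor$ vertices. Number them, starting with the root. The graph is then specified by a partial function $\{1,\dots,m\}\times T\to\{1,\dots,m\}$. Therefore
$$s_2(M,g)\le(m+1)^{m|T|}<e^{c_2g\log g}$$
for a suitable $c_2$ and all large $g$.

Finally, a proper inclusion of surface groups has finite index, and the larger group has smaller genus. So each surface subgroup has finite index in a maximal one of no larger genus. This gives $s_1\le s\le s_2$. ∎

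## 3. Two crossing surfaces

Now assume the hypothesis of the lower bound. Lifting two transverse sheets of the surface gives planes $P,P'\subset\mathbb H^3$ whose stabilizers in $\Gamma$ act cocompactly on them. They cross along a line $\ell$ at an angle $\theta\in(0,\pi/2]$. Take $o\in\ell$, put $\delta=\theta/4$, and fix $R>0$ with
$$\cosh R>2/\sin^2\delta.$$

Call a unit-speed piecewise geodesic $\beta:\mathbb R\to\mathbb H^3$ *taut* if consecutive corners are at least $R$ apart and the angle at each corner is at least $\theta$. (Going straight on is angle $\pi$.)

**Lemma 2.** *Let $\beta$ be taut, and suppose that $\beta(t+L)=h\beta(t)$ for all $t$, where $L>0$ and $h\in\Gamma$. Then $h\ne1$, and every point of the axis of $h$ is within $R$ of $\beta$.*

*Proof.* If a side of a hyperbolic triangle has length $r$ and adjacent angles $\omega_1,\omega_2$, the law of cosines for angles gives $\sin\omega_1\sin\omega_2\cosh r\le2$. Since $\omega_1+\omega_2\le\pi$, it follows that:

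> $(*)$ A side whose two adjacent angles are both at least $\delta$ has length less than $R$.

If $\beta$ has no corners, it is the axis of $h\neq1$. Otherwise list its corners in order as $p_i$, $i\in\mathbb Z$. We claim that
$$p_i\ne p_j\quad\text{and}\quad\angle p_jp_ip_{i-1}<\delta\qquad\text{for all }i>j.$$
This is clear for $i=j+1$. If it holds for $i$, then $\angle p_jp_ip_{i+1}>\theta-\delta>\delta$. So $p_{i+1}\ne p_j$, and $(*)$ applied to the side $p_ip_{i+1}$ gives $\angle p_jp_{i+1}p_i<\delta$. This proves the claim. In particular $h\ne1$.

Applying the claim in both directions along $\beta$ gives $\angle p_jp_ip_k>2\delta$ whenever $j<i<k$. It follows that $d(p_i,[p_j,p_k])<R$. Indeed, cut the triangle along the shortest segment from $p_i$ to $[p_j,p_k]$. In one piece the angles adjacent to that segment are at least $\delta$ and $\pi/2$, so $(*)$ applies.

As $j\to-\infty$ and $k\to\infty$, the points $p_j,p_k$ tend to the two ends of the axis of $h$. So every corner is within $R$ of the axis, and by convexity so is all of $\beta$. The nearest-point projection of $\beta$ to the axis is connected and $h$-invariant, so it is the whole axis. ∎

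**Lemma 3.** *There are subgroups $A,B\le\Gamma$, preserving $P,P'$ respectively, such that:*

1. *$S=A\backslash P$ and $S'=B\backslash P'$ are closed orientable surfaces;*
2. *$\ell$ has the same stabilizer $C=\langle c\rangle\cong\mathbb Z$ in $A$ and in $B$;*
3. *$d(\ell,\gamma\ell)>R$ for all $\gamma\in(A\cup B)\setminus C$;*
4. *the closed geodesic $\alpha=C\backslash\ell$ is simple and nonseparating in both $S$ and $S'$.*

*Proof.* Let $F\le\Gamma$ consist of the elements preserving $P$, an orientation of $P$, and each side of $P$. It acts cocompactly on $P$. Define $F'$ likewise. An element of $F$ or $F'$ that preserves $\ell$ is a translation along $\ell$ with no rotation, so it lies in both groups. Thus $F\cap F'$ is the stabilizer of $\ell$ in each.

The line $\ell$ stays a bounded distance from both $Fo$ and $F'o$. So there are infinitely many pairs $(u,u')\in F\times F'$ with $d(uo,u'o)$ below a fixed bound, and for these $u^{-1}u'$ takes only finitely many values. Two pairs $(u,u')\neq(v,v')$ with the same value give a nontrivial element $z=vu^{-1}=v'u'^{-1}$ of $F\cap F'$. Let $\lambda$ be its translation length.

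By (RF), $\Gamma$ has a normal subgroup $N$ of finite index with no nontrivial element of translation length at most $2\lambda+2R$. Suppose that $\gamma\in N$ and that some $p\in\ell$ is within $R$ of $\gamma\ell$. Then $z^{-1}\gamma z\gamma^{-1}$ lies in $N$ and moves $p$ by at most $\lambda+(\lambda+2R)$, so it is trivial. Thus $\gamma$ commutes with $z$ and preserves its axis $\ell$. Hence $A=F\cap N$ and $B=F'\cap N$ satisfy (1)–(3), and $\alpha$ is simple by (3).

If $\alpha$ separates $S$, both sides have positive genus. Replace $A$ by the kernel of a homomorphism $A\to\mathbb Z/2$ that is nontrivial on both sides. The kernel contains $C$, because $\alpha$ is null-homologous. In the double cover the two sides have connected preimages, joined along two copies of $\alpha$, so neither copy separates. Do the same for $S'$. ∎

Let $X=S\cup_\alpha S'$ be the disjoint union of $S$ and $S'$ glued along $\alpha$, with its path metric. Let $*\in\alpha$ be the image of $o$. Then $\pi_1(X,*)=A*_CB$, and the natural 1-Lipschitz map $f:X\to M$ induces the inclusions of $A$ and $B$ in $\Gamma$.

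**Lemma 4.** *The image under $f$ of any closed local geodesic of $X$, traversed periodically, lifts to a taut path. Consequently $f_*:A*_CB\to\Gamma$ is injective.*

*Proof.* Near a point of $\alpha$, the space $X$ consists of four half-discs with a common diameter. Any two of them form an isometrically embedded hyperbolic disc. So a closed local geodesic either runs along $\alpha$, in which case its image is a geodesic, or meets $\alpha$ only by crossing straight from one half-disc into another.

An arc between consecutive crossings lifts to a segment in $P$ or $P'$ joining distinct lifts of $\alpha$. By Lemma 3(3) its length exceeds $R$.

At a crossing, let $u$ be a unit tangent to $\alpha$, and let $v,v'$ be the unit normals to $\alpha$ pointing into the two half-discs. The two arcs leave the crossing in directions $-u\cos\eta+v\sin\eta$ and $u\cos\eta+v'\sin\eta$, for some $\eta$. In $M$ we have $v\cdot v'\in\{-1,\pm\cos\theta\}$. The inner product of the two directions is therefore
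$$-\cos^2\eta+(v\cdot v')\sin^2\eta\le\cos\theta.$$
So the lift is taut.

Every essential loop in the compact space $X$ is freely homotopic to a shortest loop, which is a closed local geodesic [2, Chapter I.3]. By Lemma 2 its image in $M$ is essential. ∎

From now on we regard $A*_CB$ as a subgroup of $\Gamma$.

## 4. The lower bound

### The surfaces

Let $q,q'\ge2$ be the genera of $S,S'$, and orient $S$, $S'$ and $\alpha$. Let $\mathcal J_n$ be the set of subgroups of index $n$ in $A$ that contain $C$.

For $J\in\mathcal J_n$, the cover $S_J=J\backslash P$ of $S$ contains the copy $C\backslash\ell$ of $\alpha$. This copy is nonseparating, since its image in $H_1(S)$ is nonzero. Cut $S_J$ along this one curve, and cut $S'$ along $\alpha$. We get connected surfaces $Y_J$ and $Y$, each bounded by a left and a right copy of $\alpha$. Glue the left copy in each to the right copy in the other, by the identity of $\alpha$. The result is a closed connected orientable hyperbolic surface $\Sigma_J$ of genus
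$$g_n=n(q-1)+q'.$$
As base point, take one of the two copies of $*$ in $\partial Y$, the same one for all $J$.

The natural map $\Sigma_J\to X$ is locally an isometric embedding. Along the two seams it is locally the inclusion of two of the four half-discs, and elsewhere it is a local isometry to $S$ or $S'$. So it sends closed geodesics to closed local geodesics.

By Lemmas 4 and 2, $\pi_1\Sigma_J$ therefore injects into $\Gamma$. Call its image $H_J\le A*_CB$. The based lift $\phi_J:\mathbb H^2\to\mathbb H^3$ of $\Sigma_J\to M$ is a realization of $H_J$. The same two lemmas give:

**(a)** *The axis of every nontrivial element of $H_J$ lies within $R$ of $\phi_J(\mathbb H^2)$.*

Since $Y$ has positive genus, it contains a based loop representing an element $b\in B$ such that $b$ and $c$ are part of a basis of $H_1(S';\mathbb Z)$. Fix such a $b$. Then:

**(b)** *$H_J$ contains $b$ and $c$, and $\langle H_J,B\rangle=\langle J,B\rangle$.*

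Indeed, $b$ and $c$ are represented by loops in $Y$. The map $\Sigma_J\to X$ factors through $S_J\cup_\alpha S'$, so $H_J\le\langle J,B\rangle$. Conversely, $J$ is generated by the based loops in $Y_J$, which lie in $H_J$, and one element $t$ represented by an arc in $Y_J$ joining the two copies of $*$. Returning along an arc in $Y$ shows that $tt'\in H_J$ for some $t'\in B$. So $J\le\langle H_J,B\rangle$.

### Commensurability

**Lemma 5.** *If $J,J'\in\mathcal J_n$ and $H_J$ is commensurable with $H_{J'}$, then $J=J'$.*

*Proof.* Let $E$ be the free abelian group with basis the set of cosets $A/C$. The group $A$ permutes this basis by left multiplication, so we can form $E\rtimes A$. Let $e\in E$ be the basis element corresponding to the coset $C$. It commutes with $c$.

By the choice of $b$, there is a homomorphism from $B$ onto the abelian group $\langle e,c\rangle$ with $b\mapsto e$ and $c\mapsto c$. It agrees on $C$ with the inclusion $A\to E\rtimes A$, so together they define
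$$\Phi:A*_CB\longrightarrow E\rtimes A.$$
By (b), $\Phi(B)=\langle e,c\rangle$ is contained in $\Phi(H_J)$, and hence
$$\Phi(H_J)=\Phi(\langle H_J,B\rangle)=\Phi(\langle J,B\rangle)=\langle J,e\rangle=E_J\rtimes J,$$
where $E_J\le E$ is spanned by the basis elements in $J/C$. Thus $\Phi(H_J)\cap E=E_J$.

If $H_J$ and $H_{J'}$ are commensurable, then so are $E_J$ and $E_{J'}$. Subgroups spanned by two subsets of a basis are commensurable only if the subsets are equal. So $J/C=J'/C$, and $J=J'$. ∎

### Conjugacy

Let $K=K_{R+1}$ be the constant from Lemma 1.

**Lemma 6.** *For each $J\in\mathcal J_n$, there are at most $Kg_n$ groups $J'\in\mathcal J_n$ with $H_{J'}$ equivalent to $H_J$.*

*Proof.* For each such $J'$, choose $\gamma\in\Gamma$ with $\gamma H_{J'}\gamma^{-1}$ commensurable with $H_J$. Since $c\in H_{J'}$, some positive power of $\gamma c\gamma^{-1}$ lies in $H_J$. Its axis $\gamma\ell$ contains $\gamma o$, so $\gamma\in V_{R+1}(\phi_J)$ by (a).

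By Lemma 1 there are at most $Kg_n$ possibilities for the coset $H_J\gamma$. This coset determines $\gamma^{-1}H_J\gamma$, hence the commensurability class of $H_{J'}$, and hence $J'$ by Lemma 5. ∎

### The count

Given a large $g$, put $n=\lfloor(g-q')/(q-1)\rfloor$, so that $g_n\le g$. Lemma 6 gives
$$s_1(M,g)\ge\frac{|\mathcal J_n|}{Kg}.\tag{1}$$

Since $\alpha$ is simple and nonseparating in $S$, there is a presentation
$$A=\langle x_1,y_1,\dots,x_q,y_q\mid[x_1,y_1]\cdots[x_q,y_q]\rangle\qquad\text{with }y_1=c.$$
For a permutation $\sigma$ of $\mathbb Z/n$, let $x_1$ act on $\mathbb Z/n$ by $i\mapsto i+1$, let $x_2$ act by $\sigma$, and let the other generators act trivially. This is a transitive action of $A$, and the stabilizer of $0$ belongs to $\mathcal J_n$. The stabilizer determines $\sigma$, because it contains $x_1^{-j}x_2x_1^{i}$ exactly when $\sigma(i)=j$ in $\mathbb Z/n$.

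Thus $|\mathcal J_n|\ge n!$. By (1) and Stirling's formula,
$$s_1(M,g)\ge\frac{n!}{Kg}>e^{c_1g\log g}$$
for any fixed $c_1\in(0,1/(q-1))$ and all large $g$. This completes the proof of the Theorem. ∎

## 5. Two complements

Neither of the following is needed for the Theorem.

**The sharp exponent.** *Under the hypothesis of the lower bound, there is $\kappa>0$ such that $s_1(M,g)\ge(\kappa g)^{2g}$ for all large $g$.*

*Proof.* Let $U$ be the set of $n$-cycles on $\mathbb Z/n$, so $|U|=(n-1)!$. By the Cauchy–Schwarz inequality, at least $|U|^{2q}/n!$ ordered pairs of $q$-tuples from $U$ have equal products. Since $U=U^{-1}$, the equation $u_1v_1\cdots u_qv_q=1$ has at least that many solutions in $U$.

Given a solution, let $x_i$ act by $u_i$, and let $y_i$ act by the unique permutation $w_i$ that fixes $0$ and satisfies $w_iu_i^{-1}w_i^{-1}=v_i$. Then $[x_i,y_i]=x_iy_ix_i^{-1}y_i^{-1}$ acts by $u_iv_i$. Distinct solutions therefore give distinct transitive actions of $A$ in which $c$ fixes $0$.

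A subgroup of index $n$ is the stabilizer of $0$ in exactly $(n-1)!$ transitive actions on $\mathbb Z/n$. Hence $|\mathcal J_n|\ge((n-1)!)^{2q-2}/n$, and (1) gives $\log s_1(M,g)\ge2g\log g-O(g)$. ∎

**Orbifolds.** The proof also applies when the cocompact group $\Gamma$ has torsion. In Lemma 1, choose $\varepsilon$ using only the elements of infinite order, which suffices because $H$ is torsion-free. Carry out Section 3 inside a torsion-free subgroup of finite index, which exists by Selberg's lemma. Everything else is unchanged.

## References

1. M. Baker and D. Cooper, *A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds*, J. Topol. 1 (2008), 603–642.
2. M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
3. R. Canary, D. Epstein and P. Green, *Notes on notes of Thurston*, London Math. Soc. Lecture Note Ser. 111 (1987), 3–92.
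4. R. Gitik, *Ping-pong on negatively curved groups*, J. Algebra 217 (1999), 65–72.
5. X. H. Han, Z. Rao and J. Wan, *Counting surface subgroups in cusped hyperbolic 3-manifolds*, arXiv:2602.20098 (2026).
6. J. Kahn and V. Marković, *Counting essential surfaces in a closed hyperbolic three-manifold*, Geom. Topol. 16 (2012), 601–624.
7. O. Kharlampovich, A. Miasnikov and P. Weil, *Stallings graphs for quasi-convex subgroups*, arXiv:1408.1917.
8. A. I. Malcev, *On isomorphic matrix representations of infinite groups*, Mat. Sb. 8 (1940), 405–422.
9. J. D. Masters, *Counting immersed surfaces in hyperbolic 3-manifolds*, Algebr. Geom. Topol. 5 (2005), 835–864.
10. T. Müller and J.-C. Puchta, *Character theory of symmetric groups and subgroup growth of surface groups*, J. London Math. Soc. 66 (2002), 623–640.
11. T. Soma, *Virtual fibers in hyperbolic 3-manifolds*, Topology Appl. 41 (1991), 179–192.
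12. J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
13. W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1980.
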